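# Sequence Phase Detection via Likelihood Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Hu, and Shayevitz determined the rates at which the phases of two cyclic sequences can be recovered from a short noisy mixture, and showed that this region can be strictly smaller than the multiple access capacity region. We give a short proof of their theorem. The observation behind it is that the likelihood ratio of a wrong window has mean at most one, even when that window overlaps the transmitted one. Achievability then needs only Markov's inequality and the law of large numbers. The same observation gives their Gilbert–Varshamov bound for adversarial noise without the Lovász local lemma.

## I. Introduction

A passenger wakes up on a night train that runs on a circular line. There are $n$ lamps along the track, each red or green, and she has a chart of their colors. She watches $k$ of them go by through the fog, misreading some. Can she tell where she is?

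This resembles channel coding with $n$ codewords of length $k$, except that neighboring codewords share most of their symbols. If the lamps are colored at random, a wrong codeword need not be independent of what the passenger saw, so the usual random coding argument seems to fail. We show that this argument needs less than independence. When a wrong window is read in a suitable direction, each of its symbols is met before the channel has seen it, and that is enough.

### A. Multiple Access Phase Detection

We use the model of [1]. Alphabets are finite, logarithms are binary, and $[n]=\{1,\dots,n\}$. An $(n_1,n_2,k)$ *scheme* for a memoryless channel $p(y|x_1,x_2)$ has two parts:

- cyclic sequences $x_1^{n_1}$ and $x_2^{n_2}$, with *windows* $\phi_j(m)=(x_{j,m},\dots,x_{j,m+k-1})$, indices taken modulo $n_j$;
- a detector, which estimates $(M_1,M_2)$ from the output $Y^k$ produced by the inputs $\phi_1(M_1)$ and $\phi_2(M_2)$.

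The phase pair $(M_1,M_2)$ is uniform on $[n_1]\times[n_2]$, and $P_e$ is the probability that the estimate is wrong. A pair of nonnegative rates $(R_1,R_2)$ is *achievable* if there are schemes with $k\to\infty$, $\log n_j\ge kR_j$, and $P_e\to0$. We write $\mathscr C_{\rm ve}$ for the closure of the set of such pairs.

The main theorem of [1], numbered Theorem 7 there, determines $\mathscr C_{\rm ve}$. It contains the point-to-point capacity [1, Theorem 5], and it yields the separation between phase detection and channel coding.

The only other proofs we know are in [1]. The principal one uses joint typicality, the packing lemma, and a large deviation bound for overlapping shifts [2, Lemmas 3.1 and 24.2], and treats eight types of wrong phase pairs. A second achievability proof combines channel codes, de Bruijn sequences, synchronization words, and rate splitting.

Section II uses none of these tools. The detector is Shannon's threshold decoder [3], in the three-test form used by Han [4]. Our contribution is to show that its analysis survives overlaps (Lemma 1), provided that each wrong pair is charged to the right test. The converse is a condensed form of the one in [1], which parallels the converse for the totally asynchronous channel [5], [6].

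### B. Point-to-Point Phase Detection

With a single sequence, one can also ask for protection against an adversary. The goal is then a binary cyclic sequence whose windows are pairwise far apart in Hamming distance. Kumar and Wei [7] studied shift register sequences of this kind, and constructions with efficient detection appear in [8], [9]. A bound of Gilbert–Varshamov type was derived in [1, Theorem 1] from the local lemma [10]. In Section III we obtain it from Lemma 1 by a counting induction of the kind used by Bell and Goh [11] and Rosenfeld [12].

We do not revisit the zero error results or the explicit constructions of [1].

## II. Multiple Access: Probabilistic Noise, Vanishing Error

### A. Fundamental Limit

**Theorem 1** ([1, Theorem 7]). *The region $\mathscr C_{\rm ve}$ consists of the nonnegative pairs $(R_1,R_2)$ that satisfy*
$$
R_1\le I(X_1;Y|X_2),\qquad R_2\le I(X_2;Y|X_1),\qquad R_1+R_2\le I(X_1,X_2;Y) \tag{1}
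$$
*for some product pmf $p(x_1)p(x_2)$.*

Taking a one-letter alphabet for the second input gives the point-to-point result.

**Corollary 1** ([1, Theorem 5]). *For a single sequence observed through $p(y|x)$, the vanishing error capacity is $\max_{p(x)}I(X;Y)$.*

All overlaps are handled by the following lemma. In it, positions $1,\dots,k$ form the transmitted window and positions $s+1,\dots,s+k$ form a wrong one.

**Lemma 1.** *Let $n\ge2k$ and $s\not\equiv0\pmod n$. In a cyclic sequence $X^n$, let $X_{s+1},\dots,X_{s+k}$ be i.i.d. $\sim p(x)$, and let the other symbols be fixed. Obtain $Y_1,\dots,Y_k$ by passing $X_1,\dots,X_k$ through channels $W_1,\dots,W_k$ with independent noises. If the functions $f_i\ge0$ satisfy $\sum_xp(x)f_i(x,y)\le1$ for all $i$ and $y$, then*
$$
\mathsf E\prod_{i=1}^kf_i(X_{s+i},Y_i)\le1 .
$$

*Proof.* Choose the representative $s$ with $0<|s|\le n/2$. The two windows lie in an interval of $k+|s|\le n$ integers, so distinct indices denote distinct positions.

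Suppose $s>0$, and let $j\in[k]$. The output $Y_j$ and the first $j-1$ factors involve only channel noise and symbols of index less than $s+j$. Together they are therefore independent of $X_{s+j}$. Averaging over this symbol gives
$$
\mathsf E\prod_{i\le j}f_i(X_{s+i},Y_i)\le\mathsf E\prod_{i<j}f_i(X_{s+i},Y_i).
$$
Apply this for $j=k,\dots,1$. If $s<0$, read the sequence backward. ∎

*Proof of Theorem 1.* We start with achievability, and assume for now that the channel depends on both inputs. The three mutual informations in (1) are then positive for every product pmf of full support. By continuity, it suffices to achieve pairs $R_1,R_2>0$ that satisfy (1) strictly.

*Sequence generation.* Put $n_j=\lceil2^{kR_j}\rceil$, which is at least $2k$ for large $k$. Draw all symbols independently, those of sequence $j$ according to $p(x_j)$.

*Detection.* Define the following functions of $(x_1,x_2,y)$, reading a ratio as zero when its denominator vanishes:
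$$
\lambda_1=\frac{p(y|x_1,x_2)}{p(y|x_2)},\qquad
\lambda_2=\frac{p(y|x_1,x_2)}{p(y|x_1)},\qquad
\lambda_3=\frac{p(y|x_1,x_2)}{p(y)}.
$$
With the other arguments fixed, $\lambda_1$ has mean at most one under $p(x_1)$. The same holds for $\lambda_2$ under $p(x_2)$ and for $\lambda_3$ under $p(x_1)p(x_2)$. Set
$$
L_j(m_1,m_2)=\prod_{i=1}^k\lambda_j(X_{1,m_1+i-1},X_{2,m_2+i-1},Y_i).
$$
A pair $(m_1,m_2)$ *passes* if
$$
L_1>2k^2n_1,\qquad L_2>2k^2n_2,\qquad\text{and}\qquad L_3>kn_1n_2. \tag{2}
$$
The detector outputs any pair that passes, and fails if none does.

*Analysis of the probability of error.* The ensemble is invariant under rotating either sequence, so we may take the true pair to be $(1,1)$. By the law of large numbers, the quantities $\frac1k\log L_j(1,1)$ converge in probability to the three mutual informations in (1). The thresholds in (2) have the strictly smaller exponents $R_1$, $R_2$, and $R_1+R_2$. Hence the true pair passes with probability tending to one.

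Call a phase *near* if its window shares a position with the true window of its sequence, and *far* otherwise. Each sequence has $2k-1$ near phases, including the true one. Every wrong pair belongs to at least one of three classes.

1. *$m_1\ne1$ and $m_2$ is near.* There are at most $2kn_1$ such pairs. Condition on all symbols of both sequences except those of $\phi_1(m_1)$. Lemma 1, with $s=m_1-1$ and
$$
W_i(y|x)=p(y|x,x_{2,i}),\qquad f_i(x,y)=\lambda_1(x,x_{2,m_2+i-1},y),
$$
gives $\mathsf E L_1(m_1,m_2)\le1$.

2. *$m_2\ne1$ and $m_1$ is near.* There are at most $2kn_2$ such pairs, and by symmetry $\mathsf E L_2(m_1,m_2)\le1$.

3. *Both phases are far.* There are at most $n_1n_2$ such pairs. The two windows and $Y^k$ are mutually independent, so $\mathsf E L_3(m_1,m_2)\le1$.

For the pairs in class $j$, apply Markov's inequality to the $j$th test in (2). By the union bound, each class contains a passing pair with probability at most $1/k$. Averaged over the sequences, the error probability therefore satisfies
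$$
\mathsf E P_e\le\mathsf P\{(1,1)\text{ does not pass}\}+\frac3k\longrightarrow0. \tag{3}
$$
Some choice of sequences does at least as well as this average.

If the channel ignores an input, say $x_2$, then (1) forces $R_2=0$. Take $n_2=1$ and keep only the first test. Every wrong pair is in class 1, so every $0<R_1<I(X_1;Y)$ is achieved as before. The pair $(0,0)$ is trivially achievable.

*Converse.* Consider any scheme, and let $p_j$ be the empirical distribution of sequence $j$. The phases are independent and uniform, so the input pair
$$
(A_i,B_i)=(x_{1,M_1+i-1},\,x_{2,M_2+i-1})
$$
has the same law $p_1\times p_2$ at every time $i$. Fano's inequality and memorylessness give
$$
\begin{aligned}
(1-P_e)\log n_1-1&\le I(M_1;Y^k|M_2)\\
&\le\sum_{i=1}^k\bigl[H(Y_i|B_i)-H(Y_i|A_i,B_i)\bigr]=kI(X_1;Y|X_2),
\end{aligned}
$$
where $(X_1,X_2)\sim p_1\times p_2$. The same holds with the users exchanged, and similarly
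$$
(1-P_e)\log(n_1n_2)-1\le\sum_{i=1}^k\bigl[H(Y_i)-H(Y_i|A_i,B_i)\bigr]=kI(X_1,X_2;Y).
$$
Divide by $k$ and pass to a subsequence along which $(p_1,p_2)$ converges. This gives (1) for every achievable pair. The set of pairs satisfying (1) for some product pmf is closed, again by compactness, so it contains $\mathscr C_{\rm ve}$. ∎

**Remark 1.** Lemma 1 requires no relation between $f_i$ and $W_i$. In class 1, the first test thus rejects a wrong $m_1$ whether or not $m_2$ is correct, and two simultaneous overlaps need no separate treatment. In [1], that case is handled by applying the overlap bound to $(X_1,Y)$. This requires $X_1$ and $Y$ to be dependent, which fails for $Y=X_1\oplus X_2$ with uniform inputs. No such condition arises here.

### B. Separation Between Phase Detection and Channel Coding

We recall how [1] deduces the separation. In the binary push-to-talk channel, $Y=X_1\oplus X_2$ unless both inputs are $1$, in which case $Y$ is a fair bit. Channel codes achieve $(1/2,1/2)$ by time sharing. For independent inputs, however,
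$$
I(X_1,X_2;Y)\le1-\mathsf P\{X_1=1\}\,\mathsf P\{X_2=1\}.
$$
A sum rate of one in (1) thus forces an input to be constant, and its rate to be zero. Hence $(1/2,1/2)\notin\mathscr C_{\rm ve}$.

## III. Point-to-Point: Adversarial Noise

This section is a second application of Lemma 1. Write $V=\sum_{i=0}^d\binom ki$ and $\epsilon=V2^{-k}$. Two windows are *close* if their Hamming distance is at most $d$.

### A. Fundamental Limit

**Theorem 2.** *If $k\le n\le2^k/(16kV)$, then some binary cyclic sequence of length $n$ has no close windows at distinct phases. For $n\ge2k$, the constant $16$ can be replaced by $2e$.*

The first assertion is [1, Theorem 1]. Take $d=\lfloor2pk\rfloor$ and use $V\le2^{kh(2p)}$, where $h$ is the binary entropy function. It follows that every rate below $1-h(2p)$ is achievable against an adversary who flips a fraction $p<1/4$ of the observed bits.

*Proof for $n\ge2k$.* Draw $X^n$ uniformly. Apply Lemma 1 with noiseless channels and $f_i(x,y)=2\cdot\mathbf 1\{x\oplus y=z_i\}$. It shows that, given the symbols outside a window, its difference from any other specified window equals $z^k$ with probability at most $2^{-k}$. The two windows are therefore close with conditional probability at most $\epsilon$.

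Let $a_j$ be the probability that $j$ consecutive windows contain no close pair, with $a_j=1$ for $j\le1$. By rotation invariance, it does not matter where these windows start.

Let $1\le j<n$, and suppose that windows $1,\dots,j$ contain no close pair but windows $1,\dots,j+1$ do. Then windows $k,\dots,j-k+1$ contain no close pair, an event determined by symbols outside window $j+1$. In addition, window $j+1$ is close to one of its $j$ predecessors. Since $n\epsilon\le1/(2ek)$,
$$
a_j-a_{j+1}\le n\epsilon\,a_{j-2k+2}\le\frac{a_{j-2k+2}}{2ek}. \tag{4}
$$

We claim that $a_{j+1}\ge(1-\frac1{2k})a_j$ for all $j<n$. This is trivial for $j\le0$. If it holds for all indices below $j$, then
$$
a_j\ge\Bigl(1-\frac1{2k}\Bigr)^{2k-2}a_{j-2k+2}\ge\frac{a_{j-2k+2}}e,
$$
and (4) gives the claim for $j$. Hence $a_n>0$. ∎

### B. Short Sequences

The range $k\le n<2k$ has no bearing on rates, and the argument in [1] does not fully cover it. That argument takes the difference of two windows to be uniform, which can fail here. For $n=k$, for instance, the difference always has even weight. We supply the missing case so that Theorem 2 holds as stated.

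*Proof for $k\le n<2k$.* Draw $X^n$ uniformly, and recall that $\epsilon\le1/(16kn)$. Fix two phases whose difference $s$ has order $\ell\ge2$ in $\mathbb Z_n$. Let $B$ be the event that their windows are close, and let $q=\mathsf P(B)$.

The map $i\mapsto i+s$ splits $\mathbb Z_n$ into cycles of length $\ell$. Say that $c$ of them lie inside the first window. The difference vector $Z=(X_i\oplus X_{i+s})$, indexed by that window, is uniform subject to having even weight on each of these $c$ cycles. If $c=0$, then $q=\epsilon<n^{-2}$.

Suppose $c>0$. Then $n-k<n/\ell$, so $\epsilon\le\ell/(16(\ell-1)n^2)$. Write the entries of $Z$ on the $c$ cycles as the rows of a $c\times\ell$ array. Let $F$ be the $\mathrm{Bin}(c,1/2)$ distribution function, and for $a<\ell$ put $U_a=F(\text{weight of column }a)$.

Replacing column $a$ by fresh fair bits makes $Z$ uniform, and with conditional probability $U_a$ it does not increase the weight. Thus $\mathsf E[U_a\mathbf 1_B]\le\epsilon$. The variables $U_1,\dots,U_{\ell-1}$ are independent and satisfy $\mathsf P\{U_a\le u\}\le u$, so their sum $T$ satisfies $\mathsf P\{T\le u\}\le u^{\ell-1}/(\ell-1)!$. Consequently, for every $t>0$,
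$$
tq\le\mathsf E[T\mathbf 1_B]+\mathsf E(t-T)^+\le(\ell-1)\epsilon+\frac{t^\ell}{\ell!}.
$$
Taking $t^\ell=\ell!\,\epsilon$ gives
$$
q^\ell\le\frac{\ell^\ell}{\ell!}\,\epsilon^{\ell-1}\le\frac{C_\ell}{n^{2\ell-2}},\qquad\text{where}\quad C_\ell=\frac{\ell^\ell}{\ell!}\Bigl(\frac{\ell}{16(\ell-1)}\Bigr)^{\ell-1}.
$$
By the weighted arithmetic–geometric mean inequality,
$$
q\le\bigl(n^{-2}\bigr)^{1-2/\ell}\Bigl(\frac{\sqrt{C_\ell}}n\Bigr)^{2/\ell}\le\frac1{n^2}+\frac{2\sqrt{C_\ell}}{\ell n}.
$$

Let $N_\ell$ count the integers in $[\ell]$ coprime to $\ell$. At most $nN_\ell/2$ unordered pairs of phases have a difference of order $\ell$. The probability that some pair is close is therefore less than
$$
\frac12+\sum_{\ell\ge2}\frac{N_\ell}{\ell}\sqrt{C_\ell}.
$$
The terms with $\ell=2,3,4,5$ are at most $0.25$, $0.133$, $0.040$, and $0.025$. Since $\ell^\ell/\ell!\le e^{\ell-1}$, we have $\sqrt{C_\ell}\le4(\sqrt e/4)^\ell$, so the remaining terms add up to at most $0.034$. The whole expression is at most $0.982$, and a sequence with no close pair exists. ∎

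## IV. Future Research

The inequality in (3) holds at finite length, and the thresholds in (2) exceed the usual ones for independent codewords only by factors polynomial in $k$. Can the factor that is due to overlaps be removed? Lemma 1 does not control $L_3$ when the two windows are displaced in opposite directions. It would also be interesting to know whether overlaps reduce the best error exponent, a question that the first moment bound used here does not settle.
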